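\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\def\Z{\mathbb{Z}}
\def\F{\mathbb{F}}

\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Double cosets and fixed points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Howie proved that a virtually soluble group covered by finitely many double
cosets of two finitely generated virtually abelian subgroups is virtually
polycyclic. We give a short proof, based on fixed points in finite modules.
\end{abstract}

\maketitle

\section{Introduction}

How large can a soluble group $G$ be if finitely many double cosets $AgB$ of two
given subgroups suffice to cover it? When there is just one double coset, so
that $G=AB$, a theorem of Lennox and Roseblade \cite{LR} and of Zaitsev \cite{Z}
says that $G$ is polycyclic whenever $A$ and $B$ are. Howie \cite{Howie},
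prompted by work on subdirect products of limit groups, allowed any finite
number of double cosets and obtained the result below. This note gives a
simpler proof of it.

\begin{thmA}[Howie]\label{main}
Suppose that a virtually soluble group $G$ is a finite union of double cosets
$AgB$, where the subgroups $A$ and $B$ are finitely generated and virtually
abelian. Then $G$ is virtually polycyclic.
\end{thmA}

We retain Howie's idea of translating the problem into one about affine actions.
If $N$ is an abelian normal subgroup of $G$, then the pairs $(a,b)\in A\times B$
with $aN=bN$ act on $N$ by the affine maps
$$x\mapsto axb^{-1}=(axa^{-1})(ab^{-1}),$$
and each orbit is the intersection of $N$ with a double coset. (A closely
related construction appears in \cite[\S4]{T}.) The substance of
Theorem~\ref{main} therefore lies in the next statement, which is also from
\cite{Howie}.

\begin{thmA}[Howie]\label{affine}
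An abelian group is finitely generated if it admits an affine action, with
finitely many orbits, of a finitely generated virtually abelian group.
\end{thmA}

The only earlier proof that we know is the original one. It treats torsion and
torsion-free modules separately, constructs polynomial relations with the help
of roots of unity, uses an induction on rank, and ends with a study of the prime
divisors of norms in a number field. It also depends on Jabara's theorem
\cite{J} that a group is finite if a finitely generated abelian group of
automorphisms has finitely many orbits on it.

We replace all of this by a count. A fixed point in a quotient module $N/L$ is
an invariant subset of $N$, and this subset determines $L$. An action with $k$
orbits has only $2^k$ invariant subsets, so at most $2^k$ quotients have a fixed
point. It will follow that a power of each element of the acting group is
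unipotent on $N$, which gives Theorem~\ref{affine} at once.

The tools that accompany this count are standard. The way we produce fixed
points is the usual argument that first cohomology vanishes when a central
element acts without nonzero fixed vectors (Sah's lemma). We find finite
quotients by Rabinowitsch's trick of inverting an element, together with the
textbook fact that a field which is finitely generated as a ring is finite. The
use of finite simple modules to study soluble groups goes back to P.~Hall
\cite{Hall}.

Section~\ref{aff} contains the proof of Theorem~\ref{affine}. In
Section~\ref{dc} we apply it directly to each factor of a derived series, which
yields Theorem~\ref{main} without the double induction of \cite{Howie}.

\section{Affine actions}\label{aff}

An action $(h,x)\mapsto h*x$ of a group $H$ on the underlying set of an abelian
group $N$ is \emph{affine} if
$$h*x=h\cdot x+\delta(h)$$
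for some $\Z H$-module structure $\cdot$ on $N$ and some map
$\delta\colon H\to N$ (necessarily a derivation). Elements of $\Z H$ will always
act through the module structure, whereas orbits and fixed points refer to $*$.
If $L$ is a submodule, then $h*(x+L)=(h*x)+L$, so $H$ also acts affinely on
$N/L$.

The first lemma is a familiar form of the Nullstellensatz over $\Z$.

\begin{lemma}\label{null}
Let $N$ be a finitely generated module over a finitely generated commutative
ring $R$, and let $s\in R$. If no power of $s$ annihilates $N$, then $s$ acts
injectively on some nonzero finite quotient module of $N$.
\end{lemma}

\begin{proof}
Some generator of $N$ is killed by no power of $s$, so $N[1/s]$ is a nonzero
finitely generated $R[1/s]$-module. It therefore has a simple quotient
$F=R[1/s]/\mathfrak m$, where $\mathfrak m$ is a maximal ideal. The field $F$ is
finitely generated as a ring, and hence is finite
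\cite[Chapter~7, Exercise~6]{AM}. The image of $N$ in $F$ is the quotient we
want: it is nonzero because it generates $F$ over $R[1/s]$, and $s$ acts
injectively on it because $s$ is invertible in $F$.
\end{proof}

For completeness, here is the standard reason that such a field $F$ is finite.
The subring $D$ generated by a transcendence basis of $F$ over its prime field
is a polynomial ring over $\Z$ or $\F_p$. Each of the finitely many generators
of $F$ is a root of a nonzero polynomial over $D$; let $c$ be the product of the
leading coefficients. Then $F$ is integral over $D[1/c]$, so $D[1/c]$ is a field
\cite[Proposition~5.7]{AM}, and every prime element of $D$ divides $c$. Since
$\Z$ and $\F_p[X]$ have infinitely many primes, this forces $D=\F_p$, and so $F$
is a finite extension of $\F_p$.

The second lemma is the count described in the Introduction.

\begin{lemma}\label{count}
Let an abelian group $H$ act affinely on $N$ with $k<\infty$ orbits. Then there
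are at most $2^k$ submodules $L$ such that $N/L$ is finite and $t-1$ acts
injectively on $N/L$ for some $t\in H$.
\end{lemma}

\begin{proof}
Take such an $L$ and $t$. As $N/L$ is finite, $t-1$ acts bijectively on it. The
equation $t*x=x$ reads $(t-1)\cdot x=-\delta(t)$, so $t$ has exactly one fixed
point in $N/L$. Since $H$ commutes with $t$, this point is fixed by all of $H$.
In other words, some coset of $L$ in $N$ is a union of orbits. There are $2^k$
unions of orbits, and a coset of $L$ determines $L$ as its set of differences.
\end{proof}

\begin{theorem}[= Theorem \ref{affine}]
If a finitely generated virtually abelian group $H$ acts affinely on $N$ with
finitely many orbits, then the abelian group $N$ is finitely generated.
\end{theorem}

\begin{proof}
A subgroup of finite index in $H$ is again finitely generated and has finitely
many orbits, so we may take $H$ to be abelian. Choose $t_1,\dots,t_d$ generating
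$H$ as a monoid. Let $S\subseteq N$ be a finite set that meets every orbit and
contains $\delta(t_1),\dots,\delta(t_d)$. The submodule generated by $S$ is
mapped into itself by each $x\mapsto t_i*x$, and it meets every orbit, so it is
the whole of $N$.

Let $m\ge1$ be a common multiple of the orders of the groups
$\operatorname{Aut}(N/L)$, where $L$ runs over the finitely many submodules in
Lemma~\ref{count}. We claim that, for each $t\in H$, some power of $s=t^m-1$
annihilates $N$. If not, Lemma~\ref{null} with $R=\Z H$ gives a nonzero finite
quotient $N/L$ on which $s$ is injective. Its factor $t-1$ is then injective
too, so $L$ is one of the submodules in Lemma~\ref{count}. By the choice of $m$,
the element $s$ acts as zero on $N/L$, a contradiction.

Thus there is an $n\ge 1$ such that every $t_i$, as an endomorphism of $N$, is a
root of the monic polynomial $(X^m-1)^n$. Consequently $N$ is spanned over $\Z$
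by the finitely many elements
\[
t_1^{e_1}\cdots t_d^{e_d}\cdot x\qquad(x\in S,\quad 0\le e_i<mn).\qedhere
\]
\end{proof}

\section{Double cosets}\label{dc}

It remains to deduce Theorem~\ref{main}. Choose a soluble normal subgroup $G_0$
of finite index in $G$. Let $K$ be any term of the derived series of $G_0$, and
put $N=K/K'$; both $K$ and $K'$ are normal in $G$. The group
$$H=\{(a,b)\in A\times B : aK=bK\}$$
is a subgroup of $A\times B$, and so is finitely generated and virtually
abelian. It acts on $N$ by
$$(a,b)*xK'=axb^{-1}K'=(axa^{-1}K')(ab^{-1}K').$$
This action is affine: the module structure is conjugation by $a$, and
$\delta(a,b)=ab^{-1}K'$.

Suppose that $x,y\in K$ lie in the same double coset, say $y=axb^{-1}$ with
$a\in A$ and $b\in B$. Reducing modulo $K$ gives $aK=bK$, so $(a,b)\in H$, and
$xK'$ and $yK'$ lie in the same orbit. Hence $H$ has at most
$|A\backslash G/B|$ orbits on $N$, and Theorem~\ref{affine} shows that $N$ is
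finitely generated.

Every factor of the derived series of $G_0$ is therefore finitely generated, so
$G_0$ is polycyclic. This proves Theorem~\ref{main}.\qed

\end{document}
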